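\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\title{\textbf{Few scalar products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupavskii and Weltge showed that two families $\A,\B$ that span $\R^d$ and have all scalar products in $\{0,1\}$ satisfy $|\A||\B|\le(d+1)2^d$. We solve the corresponding problem for every set $L$ of $k$ permitted scalar products, over any field of characteristic zero or larger than $k$, in all dimensions $d\ge d_0(k)$. The maximum of $|\A||\B|$ is exactly $(\sigma d+z)k^d$, where $\sigma$ counts the dilations that preserve $L$, and $z\in\{0,1\}$ records whether $0\in L$. Apart from an explicit family of sets $L$, we also describe the extremal and nearly extremal pairs. One consequence is a sharp Blaschke--Santal\'o inequality for lattice points in large dimension. By a separate argument, we show that the largest number of faces of a $d$-dimensional 2-level polytope is $d^{(1/2+o(1))d}$.
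\end{abstract}

\section{Introduction}

A polytope is \emph{2-level} if, for each facet, the vertices off that facet lie in a single hyperplane parallel to it. Bohn et al.~\cite{bohn} conjectured that in dimension $d$ the number of vertices of such a polytope times its number of facets is at most $d2^{d+1}$. Kupavskii and Weltge settled this by way of the following inequality.

\begin{theorem}[\cite{kw}]\label{thm:kw}
If $\A,\B$ both span $\R^d$ and $\la a,b\ra\in\{0,1\}$ for all $a\in\A$, $b\in\B$, then $|\A||\B|\le(d+1)2^d$.
\end{theorem}

Kupavskii and Tsarev~\cite{kt} showed that the bound drops to $d2^d+2d$ once both families have at least $d+2$ elements. Both proofs depend on there being just two scalar products. In this paper we allow any finite set of them.

Throughout, $L$ is a set of $k\ge2$ elements of a field $\F$ whose characteristic is zero or larger than $k$. An \emph{$L$-pair of dimension $d$} consists of two families $\A,\B$, each spanning $\F^d$, such that $\la a,b\ra=\sum_i a_ib_i\in L$ for all $a\in\A$, $b\in\B$. Equivalently, it is a matrix of rank $d$ with entries in $L$ and with no repeated row or column. A \emph{change of basis} applies an invertible linear map to one family and its inverse transpose to the other. Put
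\[
\sigma=|\{t\in\F\setminus\{0\}:tL=L\}|,\qquad z=|L\cap\{0\}|.
\]
For real $L$, we have $\sigma=2$ if $L=-L$ and $\sigma=1$ otherwise.

\begin{example}[Standard pair]\label{ex:std}
Let $\St_d=\{te_i: i\in[d],\ tL\subseteq L\}$. Then $(\St_d,L^d)$ is an $L$-pair with $|\St_d|=\sigma d+z$ and $|L^d|=k^d$.
\end{example}

Call $L$ \emph{exceptional} if $L=\{c+r\zeta:\zeta^k=1\}$ for some nonzero $c,r\in\F$. The exceptional real sets are the two-element sets with nonzero sum. Our main result says that Example~\ref{ex:std} is optimal.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $d_0=d_0(k)$ such that every $L$-pair of dimension $d\ge d_0$ satisfies
\[
|\A||\B|\le(\sigma d+z)k^d .
\]
If $L$ is not exceptional, then equality holds only for the standard pair, up to a change of basis and an exchange of the two families.
\end{theorem}

In particular, a real matrix of rank $d\ge d_0(k)$ with at most $k$ different values and no repeated row or column has at most $(2d+1)k^d$ entries. The trivial bound is $k^{2d}$. For a fixed set $L$ of integers, results on constant submatrices of low-rank matrices~\cite{lovett,hmst} yield $k^{d+o(d)}$. We know of no earlier sharp bound for any $k\ge3$.

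Neither hypothesis of Theorem~\ref{thm:main} can be dropped.

\begin{example}\label{ex:bad}
For $L=\F=\F_p$, the pair $\A=\B=\F_p^d$ has $|\A||\B|=k^{2d}$. For $L=\{-1,0,1\}\subset\R$ and $d=2$, the families $\{0,\pm e_1,\pm e_2,\pm(e_1+e_2)\}$ and $\{0,\pm e_1,\pm e_2,\pm(e_1-e_2)\}$ give $49>5\cdot3^2$.
\end{example}

In small dimensions only the additive term changes.

\begin{theorem}\label{thm:all}
For every $k\ge2$ there is $C_k$ such that every $L$-pair, of any dimension $d$, satisfies $|\A||\B|\le(\sigma d+C_k)k^d$.
\end{theorem}

There are many other pairs close to the bound. The next example extends one from~\cite{kt}.

\begin{example}\label{ex:j}
For $0\le j<d$, take $\A=\St_{d-j}\times L^j$ and $\B=(L^{d-j}\times\{0\}^j)\cup\{e_{d-j+1},\dots,e_d\}$. Then $|\A|=(\sigma(d-j)+z)k^j$ and $|\B|=k^{d-j}+j$.
\end{example}

Every nearly extremal pair has essentially this form.

\begin{theorem}\label{thm:stab}
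For every $k\ge2$ there are $\delta\in(0,\frac1{10})$ and $d_0$ with the following property. Let $L$ be non-exceptional, and let $(\A,\B)$ be an $L$-pair of dimension $d\ge d_0$ with $|\B|\ge|\A|$ and $|\A||\B|\ge(1-\delta)\sigma dk^d$. Then for some $j\le d/10$, after a change of basis,
\[
\A\subseteq\St_{d-j}\times\F^j,\qquad |\A|\le(\sigma(d-j)+z)k^j,\qquad
\bigl|\B\setminus(L^{d-j}\times\{0\}^j)\bigr|\le jk^{1+d/10}.
\]
\end{theorem}

\begin{corollary}\label{cor:trade}
Let $L$ be non-exceptional, $d\ge d_0$ and $1\le j\le\delta d$. If both families of an $L$-pair of dimension $d$ have more than $(\sigma(d-j+1)+z)k^{j-1}$ elements, then
\[
|\A||\B|\le(\sigma(d-j)+z)k^d+k^{d/4}.
\]
\end{corollary}

Example~\ref{ex:j} shows that this is tight up to the term $k^{d/4}$. The case $j=1$ is the counterpart of the stability theorem of~\cite{kt}.

We turn to geometry. The Blaschke--Santal\'o inequality~\cite{santalo} says that an origin-symmetric convex body $K\subset\R^d$ and its polar $K^\circ$ satisfy
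\begin{equation}\label{eq:bs}
\vol(K)\vol(K^\circ)\le\vol(B_2^d)^2\le(2\pi e/d)^d,
\end{equation}
where $B_2^d$ is the Euclidean unit ball. If lattice points replace volume, the extremal body becomes the cube.

\begin{corollary}\label{cor:bs}
Let $d$ be sufficiently large, and let $K\subset\R^d$ be an origin-symmetric convex body such that $K\cap\Z^d$ and $K^\circ\cap\Z^d$ both span $\R^d$. Then
\[
|K\cap\Z^d|\cdot|K^\circ\cap\Z^d|\le(2d+1)3^d,
\]
with equality exactly when $K$ or $K^\circ$ is the image of $[-1,1]^d$ under an element of $GL_d(\Z)$.
\end{corollary}

Our last result extends the count of vertices and facets of 2-level polytopes to faces of all dimensions. These polytopes have at most $2^d$ vertices and at most $2^d$ facets, but they can have far more faces.

\begin{theorem}\label{thm:faces}
Every $d$-dimensional 2-level polytope has at most $(Cd)^{d/2}$ faces, where $C$ is an absolute constant. There are $d$-dimensional 2-level polytopes with at least $d^{(1/2-o(1))d}$ faces.
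\end{theorem}

\paragraph{Outline}
Section~\ref{sec:prelim} collects elementary facts and the main new lemma. In Section~\ref{sec:step} we show how to lower the dimension by one, and deduce Theorem~\ref{thm:all}. Section~\ref{sec:stab} iterates this step to prove Theorems~\ref{thm:main} and~\ref{thm:stab} and Corollary~\ref{cor:trade}. Corollary~\ref{cor:bs} and Theorem~\ref{thm:faces} are proved in Section~\ref{sec:poly}.

\paragraph{Discussion of the proofs}
As in~\cite{kw,kt}, we restrict one family to a hyperplane, project the other, and examine the points with several preimages. The bound on the loss in one step is modelled on~\cite{kw}. There, the normal of the hyperplane is taken from $\B$, and a vector that shares its projection with another is constant on one of the two slices of $\A$. With more values, such a vector need only miss one value, so a different hyperplane is required.

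We find it through additive structure. An exponentially large family $\B$ contains many short linear relations, and each one forbids a fixed proportion of the patterns of scalar products. This concentrates $\A$ on a subspace of bounded codimension. In a nearly extremal pair, such concentration forces a popular difference in $\B$. Induction on $k$ then shows that almost all of $\A$ is orthogonal to that difference. A related strategy was used by Kotlov and Lov\'asz~\cite{kl} for twin-free graphs of given rank. They find a heavy hyperplane by packing spherical caps, whereas our argument uses no metric. It gives $C_k,d_0(k)\le2^{k^{O(1)}}$, and we do not know the true value of $d_0(k)$ for any $k\ge3$.

We end with a possible extension of the conjecture of Bohn et al. A lattice polytope has \emph{facet width at most $w$} if the primitive integer normal of each facet varies by at most $w$ on it.

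\begin{conjecture}
For fixed $w$ and large $d$, every $d$-dimensional lattice polytope $P$ of facet width at most $w$ satisfies $|P\cap\Z^d|\cdot f_{d-1}(P)\le2d(w+1)^d$.
\end{conjecture}

Here $f_{d-1}$ counts facets, and $[0,w]^d$ attains equality. The slacks of the lattice points in the facet inequalities form a matrix of rank $d+1$ with entries in $\{0,\dots,w\}$. So Theorem~\ref{thm:main} gives the bound $(d+2)(w+1)^{d+1}$, which is within a constant factor of the conjectured one.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
For an $L$-pair of dimension $d$, write $\Psi(\A,\B)=|\A||\B|/k^d$. Given a subspace $W$, let $\B|_W$ be the set of restrictions to $W$ of the functions $\la\cdot,b\ra$ with $b\in\B$. Two vectors have the same restriction exactly when their difference lies in $W^\perp$. If $W$ is spanned by elements of $\A$, then $(\A\cap W,\B|_W)$ is an $L$-pair of dimension $\dim W$, written in dual bases of $W$ and $W^*$. Since $\A$ spans $\F^d$, any subset of $\A$ of rank at most $m\le d$ lies in an $m$-dimensional subspace spanned by elements of $\A$.

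\subsection{Basic properties of $L$-pairs}

The first claim is the standard argument of Odlyzko~\cite{odlyzko}.

\begin{claim}\label{cl:flat}
An affine subspace of dimension $j$ contains at most $k^j$ points of $\A$ and at most $k^j$ points of $\B$.
\end{claim}

\begin{proof}
The other family spans $\F^d$, so the scalar products with some $j$ of its members are affine coordinates on the subspace. On the points being counted, these coordinates take values in $L$.
\end{proof}

\begin{claim}\label{cl:sub}
Let $\A'\subseteq\A$ and $\B'\subseteq\B$. If their matrix of scalar products has rank $r$, with $m$ distinct rows and $m'$ distinct columns, then $|\A'||\B'|\le mm'k^{d-r}$.
\end{claim}

\begin{proof}
Let $\alpha$ and $\beta$ be the dimensions of $\spn\A'$ and $\spn\B'$. Vectors of $\A'$ that give the same row lie in a translate of $\spn\A'\cap(\B')^\perp$. This space has dimension $\alpha-r\le d-\beta$. Claim~\ref{cl:flat} gives $|\A'|\le mk^{\alpha-r}$, and likewise $|\B'|\le m'k^{\beta-r}$. Finally, $\alpha+\beta-2r\le d-r$.
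\end{proof}

Let $\Gamma$ be the group of maps $x\mapsto tx+c$ that permute $L$, and let $\bar\ell=\frac1k\sum_{\ell\in L}\ell$.

\begin{claim}\label{cl:sym}
The following statements hold.
\begin{enumerate}
\item[(i)] $L+c\ne L$ for all $c\ne0$, and an element of $\Gamma$ is determined by its slope $t$.
\item[(ii)] $\sigma\le|\Gamma|\le k$. If $\bar\ell=0$, then $\sigma=|\Gamma|$. Otherwise only the identity of $\Gamma$ fixes $0$.
\item[(iii)] If $\bar\ell\ne0$ and $|\Gamma|=k$, then $L$ is exceptional.
\end{enumerate}
\end{claim}

\begin{proof}
Every element of $\Gamma$ fixes $\bar\ell$, so it has the form $x\mapsto\bar\ell+t(x-\bar\ell)$. Hence $\Gamma$ acts freely on the nonempty set $L\setminus\{\bar\ell\}$. This gives (i) and (ii). If $|\Gamma|=k$, then $L$ is a single orbit and the slopes are the $k$-th roots of unity, which gives (iii).
\end{proof}

\subsection{Auxiliary results}

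\begin{lemma}\label{lem:dict}
Let $f$ be an affine function on $\F^q$ such that $f(x)\in L$ for more than $(1-k^{-2})k^q$ points $x\in L^q$. Then either $f$ is a constant from $L$, or $f(x)=\gamma(x_i)$ for some $i\in[q]$ and $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose $f$ has two nonzero coefficients $t_1,t_2$. The sets $t_1L+t_2\ell$ with $\ell\in L$ are distinct by Claim~\ref{cl:sym}(i), so $|t_1L+t_2L|>k$. However the other coordinates are fixed, one of the remaining $k^2$ points is therefore mapped outside $L$. This contradicts the hypothesis. If $f(x)=tx_i+c$ with $t\ne0$ and $tL+c\ne L$, then at least $k^{q-1}$ points are mapped outside $L$, again a contradiction.
\end{proof}

The next lemma is the main new ingredient.

\begin{lemma}\label{lem:conc}
There are $J$ and $d_1$, depending only on $k$, with the following property. Let $(\A,\B)$ be an $L$-pair of dimension $d\ge d_1$ with $|\B|\ge2^{d/3}$. Then there is a subspace $W$ of codimension $j\in[1,J]$, spanned by elements of $\A$, such that $|\A\cap W|\ge4k^{-j}|\A|$.
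\end{lemma}

\begin{proof}
Choose integers $h$ and $r$ with $(h+1)^k<2^{h/4}$ and $(1-k^{-2})^r\le1/(4k)$. Put $J=2hr$, and let $d_1$ be large. We construct subspaces $\{0\}=U_0\subset U_1\subset\dots\subset U_r$ such that
\begin{equation}\label{eq:Ui}
\dim U_i\le2hi\qquad\text{and}\qquad \bigl|\A|_{U_i}\bigr|\le(1-k^{-2})^ik^{\dim U_i}.
\end{equation}

Suppose $U=U_i$ has been constructed and $i<r$. By Claim~\ref{cl:flat}, each space $U+\F b$ contains at most $k^{J+1}$ points of $\B$. So $\B$ contains $N\ge(2^{d/3}-k^J)/k^{J+1}$ vectors that are nonzero and pairwise non-parallel modulo $U$. Since $d$ is large, $N/h>2^{d/4}$.

A sum of $h$ elements of $\B$ is determined by its scalar products with $d$ independent elements of $\A$. Each of these is a sum of $h$ elements of $L$, so it has at most $(h+1)^k$ possible values. As
\[
\binom Nh\ge(N/h)^h>2^{hd/4}>(h+1)^{kd},
\]
two different $h$-subsets of our $N$ vectors have the same sum. Some set of at most $2h$ of the vectors is thus linearly dependent. Inside it, take a minimal set $b_0,\dots,b_m$ that is dependent modulo $U$. Then $2\le m<2h$, the vectors $b_1,\dots,b_m$ are independent modulo $U$, and
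\[
b_0=t_1b_1+\dots+t_mb_m+u\qquad\text{with }u\in U\text{ and }t_1,\dots,t_m\ne0 .
\]
Let $U_{i+1}=U+\spn\{b_1,\dots,b_m\}$. Fix the restriction of $a\in\A$ to $U$. The vector $x=(\la a,b_1\ra,\dots,\la a,b_m\ra)\in L^m$ satisfies $\sum_st_sx_s+\la a,u\ra\in L$. By Lemma~\ref{lem:dict}, there are at most $(1-k^{-2})k^m$ possibilities for $x$. This proves~\eqref{eq:Ui} for $i+1$.

Put $j=\dim U_r-1$, so that $1\le j\le J$. By~\eqref{eq:Ui}, $\A$ has at most $k^j/4$ restrictions to $U_r$. Hence some translate of $U_r^\perp$ contains at least $4k^{-j}|\A|$ points of $\A$. These points have rank at most $d-j$, and we extend their span to the required $W$.
\end{proof}

\section{Proofs of the main results}

\subsection{Lowering the dimension, and the proof of Theorem~\ref{thm:all}}\label{sec:step}

Let $(\A,\B)$ be an $L$-pair of dimension $d$, and let $H=u^\perp$ be a hyperplane. A line parallel to $u$ is \emph{full} if it contains $k$ points of $\B$. Let $\B^H$ be the set of points of $\B$ on full lines, and let $q$ be the dimension of its affine hull. Define
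\[
\theta=1-|\B^H|/|\B|,\qquad \beta=|\B^H|/k^q,
\]
with $\beta=0$ if $\B^H$ is empty. Claim~\ref{cl:flat} gives $\beta\le1$. A line that meets $\B$ and is not full contains between $1$ and $k-1$ of its points, so
\begin{equation}\label{eq:proj}
\Bigl(1+\frac\theta k\Bigr)\frac{|\B|}k\le\bigl|\B|_H\bigr|\le(1+k\theta)\frac{|\B|}k .
\end{equation}

\begin{lemma}\label{lem:full}
We have $|\A\setminus H|\,|\B^H|\le\sigma\beta k^d$.
\end{lemma}

\begin{proof}
Assume both sets are nonempty. Let $F$ be the affine hull of $\B^H$, and fix $a_0\in\A\setminus H$. Every $a\in\A\setminus H$ maps the $k$ points of $\B$ on a full line bijectively onto $L$. On that line we therefore have $\la a,\cdot\ra=\gamma(\la a_0,\cdot\ra)$ for some $\gamma\in\Gamma$. The slope of $\gamma$ is $\la a,u\ra/\la a_0,u\ra$, so $\gamma$ does not depend on the line. Thus the identity holds on all of $F$.

If $0\in F$, then $\gamma(0)=0$. This leaves $\sigma$ choices of $\gamma$, and each confines $a$ to an affine subspace of dimension $d-q$. If $0\notin F$, there are at most $k$ choices, and each confines $a$ to an affine subspace of dimension $d-q-1$. In both cases $|\A\setminus H|\le\sigma k^{d-q}$ by Claim~\ref{cl:flat}.
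\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $k=2$ or that Theorem~\ref{thm:all} holds for $k-1$. Then there is $C'=C'(k)\ge1$ with the following property. Let $(\A,\B)$ be an $L$-pair of dimension $d$ with $|\B|\ge2^{d/3}$ and $\Psi:=\Psi(\A,\B)\ge C'$. Assume that every $L$-pair $(\A',\B')$ of smaller dimension has $\Psi(\A',\B')\le2\Psi$. Then some hyperplane $H$ spanned by elements of $\A$ satisfies
\begin{equation}\label{eq:step}
\Psi(\A\cap H,\B|_H)\ge\Psi-\sigma\beta+\frac{\theta\Psi}{2k}.
\end{equation}
\end{lemma}

\begin{proof}
Claim~\ref{cl:flat} gives $\Psi\le k^d$, so $d\ge d_1$ if $C'$ is large. Take $W$ and $j$ from Lemma~\ref{lem:conc}. The hypothesis, applied to $(\A\cap W,\B|_W)$, gives
\[
4k^{-j}|\A|\cdot\bigl|\B|_W\bigr|\le2\Psi k^{d-j}=2k^{-j}|\A||\B| .
\]
So $\bigl|\B|_W\bigr|\le|\B|/2$. Hence at least half of the vectors $b\in\B$ have a partner $b'\in\B\setminus\{b\}$ with $b'-b\in W^\perp$. Such a difference is determined by its scalar products with $j$ suitable elements of $\A$, and these lie in $L-L$. There are thus at most $k^{2J}$ differences. For some $v\ne0$, the set $\B_v=\{b\in\B:b+v\in\B\}$ therefore has
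\[
|\B_v|\ge\frac{|\B|}{2k^{2J}} .
\]

Split $\A\setminus v^\perp$ into the sets $\A_\tau=\{a\in\A:\la a,v\ra=\tau\}$, where $\tau\ne0$. Since $\tau\in L-L$, at most $k^2$ of them are nonempty. The scalar products between $\A_\tau$ and $\B_v$ lie in $L\cap(L-\tau)$, a proper subset of $L$ by Claim~\ref{cl:sym}(i). Let $r$ be the rank of their matrix. By Theorem~\ref{thm:all} for $k-1$, its number of distinct rows times its number of distinct columns is at most $(kr+C_{k-1})(k-1)^r$. For $k=2$ the matrix is constant, and this holds with $C_1=1$. Claim~\ref{cl:sub} now gives
\[
|\A_\tau||\B_v|\le(kr+C_{k-1})(1-1/k)^rk^d\le(k^2+C_{k-1})k^d .
\]

Let $H$ be a hyperplane that is spanned by elements of $\A$ and contains $\A\cap v^\perp$. The last two displays show that
\[
x:=\frac{|\A\setminus H||\B|}{k^d}\le C'':=2k^{2J+2}(k^2+C_{k-1}).
\]
We may take $C'\ge2(k+1)C''$. By~\eqref{eq:proj},
\[
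\Psi(\A\cap H,\B|_H)\ge(\Psi-x)\Bigl(1+\frac\theta k\Bigr)=\Psi-(1-\theta)x+\theta\,\frac{\Psi-(k+1)x}{k}.
\]
Lemma~\ref{lem:full} says that $(1-\theta)x\le\sigma\beta$, and we have $(k+1)x\le\Psi/2$. This proves~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Use induction on $k$, and put $C_k=C'(k)$. Suppose the bound fails for some $L$, and take an $L$-pair of least dimension $d$ with $\Psi(\A,\B)>\sigma d+C_k$. We may assume $|\B|\ge|\A|$, so that $|\B|\ge k^{d/2}$. By minimality, Lemma~\ref{lem:step} applies. Since $\beta\le1$, it gives an $L$-pair of dimension $d-1$ with $\Psi>\sigma(d-1)+C_k$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stab}}\label{sec:stab}

Put $\eps=1/(100k^3)$. Let $\delta\in(0,\eps)$ be sufficiently small in terms of $k$, and let $d$ be sufficiently large in terms of $k$ and $\delta$. Throughout this subsection $L$ may be exceptional, and $(\A,\B)$ is an $L$-pair of dimension $d$ with
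\[
|\B|\ge|\A|\qquad\text{and}\qquad\Psi(\A,\B)\ge(1-\delta)\sigma d .
\]

\begin{claim}\label{cl:F}
There is an affine subspace $F$, of some dimension $q$, such that $|\B\cap F|\ge(1-\eps)k^q$ and $|\B\setminus F|\le\eps k^q$.
\end{claim}

\begin{proof}
Let $s=\lceil\sqrt\delta\,d\rceil$. Starting from $(\A_0,\B_0)=(\A,\B)$, apply Lemma~\ref{lem:step} $s$ times, always restricting the first family to a hyperplane. This gives pairs $(\A_i,\B_i)$ of dimension $d-i$. Write $\Psi_i=\Psi(\A_i,\B_i)$, and let $H_i,\theta_i,\beta_i$ be the data of the step applied to the $i$-th pair. The hypotheses of the lemma hold at each step by Theorem~\ref{thm:all}, because
\[
|\B_i|\ge k^{d/2-s}\ge2^{d/3}\qquad\text{and}\qquad\Psi_i\ge\Psi_0-\sigma s\ge\tfrac12(\sigma d+C_k)\ge C'.
\]
Sum~\eqref{eq:step} over all steps and use $\Psi_s\le\sigma(d-s)+C_k$. We obtain
\[
\sum_{i<s}(1-\beta_i)+\frac d{4k}\sum_{i<s}\theta_i\le\delta d+\frac{C_k}\sigma\le2\delta d .
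\]
Hence $\sum_{i<s}\theta_i\le8k\delta$, and $\beta_i\ge1-2\sqrt\delta$ for some $i<s$. Fix such an $i$.

The family $\B_i$ is the image of $\B$ under a linear restriction map with $i$-dimensional kernel. Let $F$ be the preimage of the affine hull of $\B_i^{H_i}$ under this map, and let $q=\dim F$. Then
\[
M:=k^i|\B_i|=\frac{\beta_i}{1-\theta_i}\,k^q\in\bigl[(1-2\sqrt\delta)k^q,\;2k^q\bigr].
\]
The upper bound in~\eqref{eq:proj} gives $|\B|\ge M\prod_{t<i}(1+k\theta_t)^{-1}\ge(1-8k^2\delta)M$. Each point of $\B_i$ has at most $k^i$ preimages in $\B$, so $|\B\setminus F|\le\theta_iM\le8k\delta M$. The claim follows, since $\delta$ is small.
\end{proof}

In particular $|\B|\le(1+\eps)k^q$, and therefore
\begin{equation}\label{eq:Alarge}
|\A|\ge(1-2\eps)\sigma dk^{d-q}.
\end{equation}
Let $V=\spn F$ and $j=d-\dim V$. Choose $a_1,\dots,a_q\in\A$ such that the functions $x_i=\la a_i,\cdot\ra$ are affine coordinates on $F$. They identify $\B\cap F$ with a subset of $L^q$ of density at least $1-\eps$. By Lemma~\ref{lem:dict}, each $a\in\A$ restricts on $F$ to a constant from $L$ or to a function $\gamma(x_i)$ with $\gamma\in\Gamma$.

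Divide $\A$ into \emph{classes} according to this restriction. A class lies in a translate of $V^\perp$, so it has at most $k^j$ elements. There are two cases.

\begin{enumerate}
\item $0\in F$. Then $F=V$, $q=d-j$, and all restrictions are linear. The admissible ones are the $\sigma q+z$ functions $tx_i$ with $tL\subseteq L$. Put $g=\sigma$.

\item $0\notin F$. Then $q=d-j-1$, and there are $|\Gamma|q+k$ admissible restrictions. Comparison with~\eqref{eq:Alarge} gives $|\Gamma|d+k\ge(1-2\eps)\sigma kd$, so $|\Gamma|>\sigma k-1$. By Claim~\ref{cl:sym}, it follows that $\sigma=1$, $|\Gamma|=k$, $\bar\ell\ne0$, and $L$ is exceptional. Put $g=k$.
\end{enumerate}

In both cases, $g\le k$ admissible restrictions depend on each coordinate $x_i$, at most $k$ are constant, and~\eqref{eq:Alarge} reads $|\A|\ge(1-2\eps)gdk^j$. Call a class \emph{heavy} if it has more than $(1-k^{-2})k^j$ elements. Call $i\in[q]$ \emph{good} if all $g$ classes that depend on $x_i$ are heavy.

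\begin{claim}\label{cl:good}
At least $0.9d$ indices are good. In particular, $q\ge0.9d$ and $j\le d/10$.
\end{claim}

\begin{proof}
Let $N$ be the number of admissible restrictions whose class is not heavy, empty classes included. Then
\[
(1-2\eps)gd\le|\A|/k^j\le gq+k-N/k^2 .
\]
Hence $(d-q)+N\le k^2(2\eps gd+k)\le d/50+k^3\le d/10$. At least $q-N$ indices are good.
\end{proof}

\begin{claim}\label{cl:out}
We have $|\B\setminus V|\le jk^{1+d/10}$.
\end{claim}

\begin{proof}
Choose $b_1,\dots,b_j\in\B$ that form a basis modulo $V$. The functions $y_i=\la\cdot,b_i\ra$ are affine coordinates on each translate of $V^\perp$, and they embed each class in $L^j$.

Let $b\in\B\setminus V$, and write $b\equiv\sum_it_ib_i$ modulo $V$. On each class, $\la\cdot,b\ra$ equals $\sum_it_iy_i$ plus a constant. Apply Lemma~\ref{lem:dict} to a heavy class. It shows that exactly one $t_i$ is nonzero, and that on this class $\la\cdot,b\ra=\gamma(y_i)$, where $\gamma$ is the element of $\Gamma$ with slope $t_i$. Neither $i$ nor $\gamma$ depends on the class. So the vectors of $\B\setminus V$ induce at most $kj$ different functions on the union of the heavy classes.

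By Claim~\ref{cl:good}, this union has rank at least $0.9d$. By Claim~\ref{cl:flat}, each function is therefore induced by at most $k^{d/10}$ vectors of $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Since $L$ is not exceptional, Case~1 holds. Take the basis of $V$ dual to $x_1,\dots,x_q$, and extend it to a basis of $\F^d$. Write $\B$ in this basis and $\A$ in the dual basis. Then $\B\cap V\subseteq L^{d-j}\times\{0\}^j$ and $\A\subseteq\St_{d-j}\times\F^j$. The bound on $|\A|$ follows by counting classes. The other assertions are Claims~\ref{cl:good} and~\ref{cl:out}.
\end{proof}

This argument uses only that Case~1 holds. In that case we also obtain, for large $d$,
\begin{equation}\label{eq:case1}
|\A||\B|\le(\sigma(d-j)+z)k^j\bigl(k^{d-j}+jk^{1+d/10}\bigr)\le(\sigma(d-j)+z)k^d+k^{d/4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|\B|\ge|\A|$ and $\Psi(\A,\B)\ge\sigma d+z$. We show that equality holds.

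In Case~1, inequality~\eqref{eq:case1} forces $j=0$. Then $\A\subseteq\St_d$ and $\B\subseteq L^d$ after a change of basis, so we have the standard pair. For non-exceptional $L$ this completes the proof.

Consider Case~2, in which $\sigma=1$. Let $x_0$ be the linear function on $V$ that equals $1$ on $F$. Then $x_0,x_1,\dots,x_q$ are coordinates on $V$. For each good $i$, some element of $\A$ restricts on $F$ to $\gamma(x_i)=tx_i+c$ with $\gamma$ different from the identity. Here $c\ne0$ by Claim~\ref{cl:sym}(ii). On $V$ this element equals $tx_i+cx_0$. Hence every $b\in\B\cap V$ satisfies
\[
x_i(b)\in L\qquad\text{and}\qquad\gamma(x_i(b))+c\,(x_0(b)-1)\in L .
\]
One good index leaves at most $k^2$ possible values of $x_0(b)$. For each value other than $1$, Claim~\ref{cl:sym}(i) leaves at most $k-1$ values for each good coordinate. Thus at most $k^2(1-1/k)^{0.9d}k^q$ points of $\B$ lie in $V\setminus F$. Together with Claims~\ref{cl:good} and~\ref{cl:out}, this gives $|\B|\le(1+d^{-2})k^q$.

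Let $n\le k(q+1)=k(d-j)$ be the number of nonempty classes. Then
\[
d+z\le\Psi(\A,\B)\le(1+d^{-2})\,n/k .
\]
This forces $z=0$ and $n=kd$. So $j=0$ and every admissible restriction occurs. In particular, $\A$ contains the function $\ell x_0$ for every $\ell\in L$. Each $b\in\B$ therefore satisfies $x_0(b)L\subseteq L$. Since $\sigma=1$ and $z=0$, this means $x_0(b)=1$. Hence $\B\subseteq F$ and $|\A||\B|\le kd\cdot k^{d-1}=dk^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trade}]
If the bound fails, then $\Psi(\A,\B)>\sigma(d-j)\ge(1-\delta)\sigma d$. So Theorem~\ref{thm:stab} applies, with some codimension $i\le d/10$. The quantity $(\sigma(d-i)+z)k^i$ increases with $i$ in this range. The assumption on the sizes therefore gives $i\ge j$. Now~\eqref{eq:case1}, with $i$ in place of $j$, is a contradiction.
\end{proof}

\subsection{Lattice points and faces of polytopes}\label{sec:poly}

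\begin{proof}[Proof of Corollary~\ref{cor:bs}]
The two sets of lattice points form an $L$-pair for $L=\{-1,0,1\}$. Here $\sigma=2$ and $z=1$, so Theorem~\ref{thm:main} gives the bound. The cube attains it.

Suppose equality holds. After exchanging $K$ and $K^\circ$ if necessary, there are dual bases $(v_i)$ and $(v_i^*)$ with
\[
K\cap\Z^d=\Bigl\{\sum_it_iv_i:t_i\in L\Bigr\},\qquad K^\circ\cap\Z^d=\{0,\pm v_1^*,\dots,\pm v_d^*\}.
\]
Both bases are integral, so both are bases of $\Z^d$. The first identity shows that $K$ contains $\sum_i[-v_i,v_i]$. The second shows that $K$ is contained in it.
\end{proof}

Encoding a face by a sum of vectors is a known device; see~\cite{fkr,fmp}. We apply it on both sides of a polar pair.

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Let $K$ be an origin-symmetric convex body containing $d$ independent vectors of a lattice $\Lambda$. The parallelepiped they span lies in $dK$ and contains a fundamental domain of $\Lambda$. Hence, for every $t>0$,
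\begin{equation}\label{eq:count}
|tK\cap\Lambda|\le(t+d)^d\vol(K)/\det\Lambda .
\end{equation}

Let $P$ be a $d$-dimensional 2-level polytope with vertex set $\A\ni0$. Scale the outer normal of each facet so that it varies by exactly $1$ on $P$. These normals span $\R^d$, and their scalar products with $\A$ lie in $\{-1,0,1\}$. So $\A$ generates a lattice $\Lambda$, and the normals lie in $K^\circ\cap\Lambda^*$, where $K=\operatorname{Conv}(\A\cup-\A)$.

Let $f$ be the number of nonempty faces of $P$. A face of dimension $i$ is determined by $i$ and the sum of $i+1$ affinely independent vertices of it, since their average lies in its relative interior. This sum belongs to $(d+1)K\cap\Lambda$. The face is also an intersection of at most $d$ facets, so it is the set of maximisers of the sum of their normals. This second sum belongs to $dK^\circ\cap\Lambda^*$. By~\eqref{eq:count} and~\eqref{eq:bs},
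\[
f^2\le(d+1)(2d+1)^d(2d)^d\vol(K)\vol(K^\circ)\le(C_0d)^d
\]
for an absolute constant $C_0$. This proves the upper bound.

For the lower bound, take integers $s\ge3$ and $m\ge1$, and let $E=\binom{[s]}2$. Define $P\subset\R^E\times(\R^s)^m$ as the convex hull of the points
\[
(e_{\{i,j\}},e_{x_1},\dots,e_{x_m}),\qquad\{i,j\}\in E,\quad x_1,\dots,x_m\in\{i,j\}.
\]
We claim that $P$ consists of the tuples $(\mu,\nu_1,\dots,\nu_m)$ of probability vectors such that
\begin{equation}\label{eq:hall}
\nu_t(S)\ge\mu\Bigl(\tbinom S2\Bigr)\qquad\text{for all }t\in[m]\text{ and }S\subseteq[s].
\end{equation}
These inequalities are valid for $P$. Conversely, suppose they hold. By the weighted form of Hall's theorem, each $\nu_t$ has a coupling with $\mu$ in which the chosen element belongs to the chosen pair. Sample a pair from $\mu$, and then sample $x_1,\dots,x_m$ independently from these couplings, conditioned on the pair. This expresses the tuple as a convex combination of the given points. At those points, both~\eqref{eq:hall} and the nonnegativity constraints have slack $0$ or $1$. Hence $P$ is 2-level.

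For permutations $\pi_1,\dots,\pi_m$ of $[s]$, consider the linear function
\[
\sum_{t=1}^m\Bigl(\sum_{x\in[s]}\pi_t(x)\nu_t(x)-\sum_{\{i,j\}\in E}\max\{\pi_t(i),\pi_t(j)\}\,\mu(\{i,j\})\Bigr).
\]
It is nonpositive on $P$. It vanishes at a vertex exactly when each $x_t$ is the element of $\{i,j\}$ with the larger value of $\pi_t$. The resulting face determines all the $\pi_t$, so $P$ has at least $(s!)^m$ faces.

Given a large $d$, take $s=\lfloor\sqrt{d/\log d}\rfloor$ and $m=\lfloor(d-s^2)/s\rfloor$. Then $\dim P\le d$ and $(s!)^m=d^{(1/2-o(1))d}$. A pyramid over a 2-level polytope is 2-level and has more faces, so we can raise the dimension to exactly $d$.
\end{proof}

\end{document}
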